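\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}

\title{A short proof of the limit theorems for wobbly intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coates, Holland and Terhesiu obtained Gaussian and non-Gaussian limit theorems for two log-periodic perturbations of the Liverani--Saussol--Vaienti map, one of which has infinitely many discontinuities. We give a short proof that treats both maps together and needs neither reinducing nor operator renewal theory. It identifies the semistable limits explicitly, gives convergence along a full geometric sequence for the discontinuous map as well, and corrects the ratio of that sequence.
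\end{abstract}

\section{Introduction and main results}

\subsection{The maps and the limit theorem}

Fix $\alpha\in(0,1)$. This note concerns the Birkhoff sums $S_nv=\sum_{j=0}^{n-1}v\circ f^j$ of the map
\begin{equation}\label{eq-map}
f(x)=f_M(x)=\begin{cases}x+M(x)x^{1+\alpha},&0\le x\le\frac12,\\ 2x-1,&\frac12<x\le1.\end{cases}
\end{equation}
The constant function $M=2^\alpha$ gives the map of Liverani, Saussol and Vaienti~\cite{LSV}. For that map, and for $v$ of mean zero and H\"older exponent $\nu$, there are two main regimes~\cite{Young,G04}.
\begin{itemize}
\item[a)] The limit of $n^{-1/2}S_nv$ is Gaussian if $\alpha<1/2$, or if $v(0)=0$ and $\nu>\alpha-1/2$.
\item[b)] The limit of $n^{-\alpha}S_nv$ is stable of index $1/\alpha$ if $\alpha>1/2$ and $v(0)\ne0$.
\end{itemize}

Following work of Kevei and Terhesiu~\cite{KT} on piecewise linear maps, Coates, Holland and Terhesiu~\cite{CHT} (see also~\cite{Coates}) studied the \emph{wobbly} maps obtained from
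\begin{equation}\label{eq-M}
M_1(x)=C_0\,2^{-\{\pm c_1^{-1}\log x\}},\qquad
M_2(x)=a\bigl(1+b\sin(2\pi c_2^{-1}\log x)\bigr).
\end{equation}
Here $a,c_1,c_2>0$, $|b|<1/2$, braces denote the fractional part, and $C_0$ is fixed by $f_{M_1}(\frac12-)=1$. We allow either sign in $M_1$, because the convention for $\{\cdot\}$ in~\cite{CHT} gives the lower sign while the computations there use the upper one. For $M=M_i$ put $c=e^{c_i}$, so that $M(cx)=M(x)$ for all $x>0$. We keep the standing assumptions of~\cite{CHT}.
\begin{itemize}
\item For $M_1$, the constant $c_1$ is sufficiently large, depending on $\alpha$ \cite[Subsections 1.2 and 5.2]{CHT}.
\item For $M_2$, we have $f(\frac12)\le1$ and $f'>0$, and the first return map to $Y=(\frac12,1]$ has a uniformly expanding iterate. In~\cite[Remark 1.6]{CHT} this return map is taken to be Gibbs--Markov.
\end{itemize}
The conditions on derivatives hold when $b^2\bigl((1+\alpha)^2+(2\pi/c_2)^2\bigr)\le(1+\alpha)^2$, since then $f'\ge1$. This covers all small $b$, and all $|b|<1/2$ if $c_2\ge4$. Without any restriction, $f_{M_1}$ need not map $[0,1]$ into itself and $f_{M_2}$ can have critical points.

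The non-Gaussian limits are read off directly from $M$. For $\lambda,x>0$ let
\begin{equation}\label{eq-Phi}
\Phi_\lambda(x)=\int_x^\infty\frac{dy}{M(y/\lambda)\,y^{1+\alpha}},\qquad \Phi=\Phi_1 .
\end{equation}
For $\alpha>1/2$, define the law of $W_\lambda$ by
\begin{equation}\label{eq-W}
\E e^{itW_\lambda}=\exp\Bigl(K\int_0^\infty\psi\bigl(t\Phi_\lambda(x)\bigr)\,dx\Bigr),\qquad\psi(y)=e^{iy}-1-iy .
\end{equation}
The constant $K>0$ depends only on $f$ and is given in Proposition~\ref{prop-visits}. The symbol $\to^d$ means convergence in distribution under every probability measure absolutely continuous with respect to the measure $\mu$ below.

\begin{thm}\label{thm-main}
Let $f$ be $f_{M_1}$ or $f_{M_2}$. Then $f$ has a unique absolutely continuous invariant probability measure $\mu$. Let $v:[0,1]\to\R$ be H\"older of exponent $\nu\in(0,1]$, with $\int v\,d\mu=0$.

If $\alpha<1/2$, or if $v(0)=0$ and $\nu>\alpha-1/2$, then $n^{-1/2}S_nv\to^d\mathcal N(0,\sigma^2)$ for some $\sigma\ge0$.

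If $\alpha>1/2$ and $v(0)\ne0$, then
\begin{equation}\label{eq-main}
n_r^{-\alpha}S_{n_r}v\to^d v(0)W_\lambda
\end{equation}
whenever $n_r,j_r\to\infty$ are integers with $n_r/c^{j_r}\to\lambda\in(0,\infty)$. In particular:
\begin{itemize}
\item[i)] Every sequence of integers tending to infinity has a subsequence along which $n^{-\alpha}S_nv$ converges to a nondegenerate law.
\item[ii)] Along the whole sequence $k_n=\lfloor c^n\rfloor$ the limit is $v(0)W_1$, which is semistable of index $1/\alpha$ and parameter $c$.
\end{itemize}
\end{thm}

This is \cite[Theorem 1.1]{CHT}, read as explained in the next two remarks, with three improvements. Item ii) now holds for $f_{M_1}$, which was left open in \cite[Remark 1.2]{CHT}. The limits are explicit. Finally, \eqref{eq-main} holds for every H\"older exponent.

\begin{rmk}
For general $v$ one applies the theorem to $v-\int v\,d\mu$, so the centring sequence of~\cite{CHT} is $B_n=n$. The conditions on $v(0)$ have to refer to the centred observable, as $v\equiv1$ shows. For the Gaussian case, centring and the bound $\nu>\alpha-1/2$ are not repeated in the statement in~\cite{CHT}, but the paragraph after it refers to the hypotheses in a). The bound is needed even for $M=2^\alpha$: if $\nu<\alpha-1/2$, a centred observable $x^\nu-Cx$ falls under the stable limit theorem \cite[Theorem 1.2]{G04}.
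\end{rmk}

\begin{rmk}\label{rmk-ratio}
The ratio printed in~\cite{CHT} is $e^{\alpha c_i}$, not $e^{c_i}$. That number is the period of the oscillation in the return time tail, which hypothesis (H3) of~\cite{CHT} requires to be $c^\alpha$. Item i) covers either choice. For item ii) the correction is necessary: we show in Section~\ref{sec-final} that, unless $M$ is constant, no centring gives convergence along $\lfloor e^{\alpha c_in}\rfloor$.
\end{rmk}

\subsection{Outline of the proof and the dynamical input}\label{sec-method}

The first return map of $f_{M_1}$ is not Markov. In~\cite{CHT} it is therefore induced again, by a combinatorial construction of a Young tower, and limit laws are transferred to $f$ by operator renewal theory. The tail of the new return time is known only up to constants, which is why a subsequence appears there.

We induce only once, using Schweiger's jump transformation
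\[
\tau(x)=1+\min\{j\ge0:f^jx\in Y\},\qquad G=f^\tau:(0,1]\to(0,1].
\]
The map $y\mapsto2y-1$ conjugates the first return map on $Y$ to $G$. The proof has four steps.
\begin{itemize}
\item[a)] Near $0$ the map follows the flow $\dot x=M(x)x^{1+\alpha}$, whose escape time is $\Phi$. A telescoping sum gives $\tau\sim\Phi$, and no other tail analysis is needed.
\item[b)] The time taken to cross the interval between two consecutive discontinuities has at most three possible values. This gives enough control on the branches of $G$ to work with functions of bounded variation.
\item[c)] Sums of $\tau$ behave like independent sums. Dominated convergence then gives the limit law of the number of visits to $Y$.
\item[d)] What remains of $v$ is a martingale difference plus a coboundary. The same decomposition gives the Gaussian case.
\end{itemize}

The general tools are known. Bounded variation was used for countably many branches by Rychlik~\cite{Ry}, and for non-Markov intermittent maps by Zweim\"uller~\cite{Zw}. Eslami, Melbourne and Vaienti~\cite{EMV} combine it with reinducing to obtain stable laws. Step c) is an elementary case of the comparison in~\cite{AD,G10}, followed by Feller's renewal inversion~\cite{Fe}, which is used for semistable laws in~\cite{KT}. In step d), the splitting of $v$ comes from~\cite{G04,MZ}, and the decomposition is Gordin's~\cite{Gor}, lifted as in~\cite{KKM}. Our contribution is to show that the estimates in a) and b) let these tools replace the construction in~\cite{CHT}. Apart from basic probability and ergodic theory, we quote only the theorem of Ionescu Tulcea and Marinescu and two martingale results.

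To state the dynamical input, cut $(0,1)$ at $\frac12$ and at the jumps of $M$ in $(0,\frac12)$. The map $f$ is smooth and increasing on each open piece. A \emph{branch} of $G$ is the set of points with a given itinerary through these pieces up to the first visit to $Y$. The branches $Q$ are open intervals that partition $(0,1)$ up to a countable set, which we ignore. On $Q$ the function $\tau$ has a constant value $\tau(Q)$, and $f^j$ is an increasing diffeomorphism for $j\le\tau(Q)$. The branches of $G^n$ are the nonempty intervals $\bigcap_{j<n}G^{-j}Q_j$. Put
\[
g_n=1/(G^n)',\qquad g=g_1,\qquad X=\bigl(0,\,2f(\tfrac12)-1\bigr).
\]
Then $GX\subset X$, and $X=(0,1)$ for $M_1$.

\begin{thm}\label{thm-dyn}
For both wobbly maps:
\begin{itemize}
\item[i)] There is $D$ such that $\var_Q\log g\le D$ on every branch $Q$ of $G$.
\item[ii)] $\sum_Q\tau(Q)\sup_Qg<\infty$.
\item[iii)] $\|g_n\|_\infty\to0$ exponentially fast.
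\item[iv)] For every nonempty open interval $J\subset(0,1)$ there are $n\ge1$ and a branch $Q$ of $G^n$ with $G^n(J\cap Q)\supset X$.
\end{itemize}
\end{thm}

\paragraph{Notation}
Both $A\ll B$ and $A=O(B)$ mean $|A|\le CB$ for a constant $C$, and $A\approx B$ means $A\ll B\ll A$. Integrals with no measure shown are over $(0,1)$ with respect to Lebesgue measure $|\cdot|$. Numbered references to \cite{CHT} and \cite{G04} follow the arXiv versions.

\section{Background on semistable laws}\label{sec-laws}

A centred infinitely divisible law with characteristic function $\phi$ is \emph{semistable} of index $1/\alpha\in(1,2)$ and parameter $c>1$ if $\phi(c^\alpha t)=\phi(t)^c$. For independent summands, such laws arise as limits along sequences with ratio tending to $c$, and other subsequences give a one-parameter family of limits; see~\cite{Me,CM}.

We need only the following facts about~\eqref{eq-W}. Changing variables in~\eqref{eq-Phi} gives
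\begin{equation}\label{eq-scale}
\Phi_\lambda(x)=\lambda^{-\alpha}\Phi(x/\lambda),\qquad\Phi_{c\lambda}=\Phi_\lambda,\qquad\Phi_\lambda(x/c)=c^\alpha\Phi_\lambda(x).
\end{equation}
Since $\Phi_\lambda(x)\approx x^{-\alpha}$ and $|\psi(y)|\ll\min(|y|,y^2)$, the integral in~\eqref{eq-W} converges for $1/2<\alpha<1$. Thus \eqref{eq-W} is the L\'evy--Khintchine formula of a centred nondegenerate law, whose L\'evy measure gives mass $K\Phi_\lambda^{-1}(y)$ to $(y,\infty)$. The last identity in~\eqref{eq-scale} shows that this law is semistable of index $1/\alpha$ and parameter $c$.

The L\'evy measure determines $\Phi_\lambda$, and hence $M(\cdot/\lambda)$ almost everywhere. If $M$ is not constant, its least multiplicative period is $c$. In that case the laws of $W_\lambda$ and $W_{\lambda'}$ are translates of each other only if $\lambda'/\lambda\in c^{\Z}$.

\section{Abstract setup}\label{sec-abstract}

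\subsection{Assumptions}

Let $BV$ be the space of complex functions of bounded variation on $(0,1)$, taken right-continuous. Its norm $\|u\|$ is the variation over $\R$ of the extension of $u$ by zero. Then $2\|u\|_\infty\le\|u\|$, and so $\|u_1u_2\|\le\|u_1\|\|u_2\|$. The transfer operator $Ru(y)=\sum_{Gx=y}g(x)u(x)$ satisfies $\int Ru=\int u$ and $R(u\cdot\phi\circ G)=\phi\,Ru$.

This section relies on three properties, which are verified in Sections~\ref{sec-time} and~\ref{sec-dyn}.
\begin{itemize}
\item[\textbf{(H1)}] For each $0\le\gamma<\alpha$ we have $\sum_{j<\tau(x)}(f^jx)^\gamma\ll x^{\gamma-\alpha}$ on $(0,1]$. Also $\tau(x)/\Phi(x)\to1$ as $x\to0$.
\item[\textbf{(H2)}] There are $\theta\in(0,1)$ and a probability density $h=Rh\in BV$, bounded away from zero on $X$ and vanishing off $X$, such that $\|R^nu-h\int u\|\ll\theta^n\|u\|$ for all $u\in BV$ and $n\ge0$.
\item[\textbf{(H3)}] If $\|1_Q\phi\|\le A\tau(Q)$ for every branch $Q$ of $G$, then $\|R(\phi u)\|\ll A\|u\|$ for all $u\in BV$.
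\end{itemize}

\subsection{The invariant measure}\label{sec-measure}

The measure $d\P=h\,dx$ is $G$-invariant, and $\bar\tau=\int\tau\,d\P$ is finite because $\tau(x)\ll x^{-\alpha}$. Let $\Delta=\{(x,j):0\le j<\tau(x)\}$ be the Kakutani skyscraper. Its map $T$ sends $(x,j)$ to $(x,j+1)$ below the top level, and to $(Gx,0)$ from the top level. It preserves the probability measure $\mu_\Delta=(\P\times\text{counting})/\bar\tau$, and $\pi(x,j)=f^jx$ satisfies $\pi\circ T=f\circ\pi$. So $\mu=\pi_*\mu_\Delta$ is an absolutely continuous $f$-invariant probability measure, and
\begin{equation}\label{eq-kac}
\int u\,d\mu=\frac1{\bar\tau}\int U\,d\P,\qquad\text{where } U(x)=S_{\tau(x)}u(x).
\end{equation}
In particular $\mu(Y)=1/\bar\tau$ and $\P\le\bar\tau\mu$.

By (H2) and density, $R^nu\to h\int u$ in $L^1$ for all $u\in L^1$. If $G^{-1}E=E$, then $0=\int_{E^c}R^n1_E\to|E|\,\P(E^c)$, and similarly $|E^c|\,\P(E)=0$. Hence $E$ or $E^c$ is Lebesgue null. Since $f$-invariant sets are $G$-invariant, both $G$ and $f$ are ergodic for Lebesgue measure. It follows that $\P$, $\mu_\Delta$ and $\mu$ are ergodic and that $\mu$ is unique.

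To prove a statement about $\to^d$, it is enough to use a single initial measure. We recall the argument, due to Eagleson~\cite{Ea}. Let $u$ be bounded, let $a_n\to\infty$, and put $F_n=\exp(itS_nu/a_n)$. For fixed $j$ we have $\|F_n\circ f^j-F_n\|_\infty\to0$. So every probability density $\xi\in L^1(\mu)$ satisfies $\int(\xi-\xi\circ f^j)F_n\,d\mu\to0$. Averaging over $j$ and using the $L^1$ ergodic theorem gives $\int(\xi-1)F_n\,d\mu\to0$.

\subsection{Results under (H1)--(H3)}

\begin{prop}\label{prop-visits}
Let $\alpha>1/2$ and $K=h(0+)/\bar\tau$. If $n_r,j_r\to\infty$ are integers with $n_r/c^{j_r}\to\lambda\in(0,\infty)$, then $n_r^{-\alpha}S_{n_r}(1-\bar\tau1_Y)\to^dW_\lambda$.
\end{prop}

\begin{prop}\label{prop-mart}
Let $u$ be a real H\"older function plus a real multiple of $1_Y$. Suppose that $\int u\,d\mu=0$ and $|u(x)|\ll x^\gamma$, where $0\le\gamma<\alpha$. If $1<p\le2$ and $p(\alpha-\gamma)<1$, then $n^{-1/p}S_nu$ is tight under $\mu$. If this holds with $p=2$, then $n^{-1/2}S_nu\to^d\mathcal N(0,\sigma^2)$ for some $\sigma\ge0$.
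\end{prop}

\subsection{Proof of Proposition~\ref{prop-visits}}

Put $Z=\tau-\bar\tau$, $Z_k=\sum_{j<k}Z\circ G^j$ and $\varphi_k(t)=\int e^{itZ_k}\,d\P$.

\begin{lemma}\label{lem-iid}
For any $\alpha\in(0,1)$, we have $|\varphi_k(t)-\varphi_1(t)^k|\ll kt^2$, uniformly in $k\ge1$ and small $t$.
\end{lemma}

\begin{proof}
Let $R_tu=R(e^{itZ}u)$, so that $\varphi_k=\int R_t^kh$. Write
\[
R_t^kh=\varphi_kh+e_k,\qquad y_k=(R_t-R)R_t^kh.
\]
Then $e_0=0$, $\int e_k=0$ and $e_{k+1}=Re_k+y_k-h\int y_k$. On a branch $Q$, the function $e^{itZ}-1$ is a constant of size $O(|t|\tau(Q))$. So (H3) gives $\|y_k\|\ll|t|(1+\|e_k\|)$, and (H2) gives
\[
\|e_k\|\le\sum_{j<k}\Bigl\|R^{k-1-j}y_j-h\int y_j\Bigr\|\le C|t|\Bigl(1+\max_{j<k}\|e_j\|\Bigr).
\]
If $2C|t|\le1$, induction yields $\|e_k\|\le2C|t|$ for all $k$. Since $Z$ is Lebesgue integrable,
\[
\varphi_{k+1}-\varphi_1\varphi_k=\int(e^{itZ}-1)e_k=O(t^2).
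\]
The lemma follows by iteration, as $|\varphi_1|\le1$.
\end{proof}

Now fix $t$ and let $n$ run through $(n_r)$. Since $\int Z\,d\P=0$,
\[
n\bigl(\varphi_1(tn^{-\alpha})-1\bigr)=\int_0^n\psi\bigl(tn^{-\alpha}Z(x/n)\bigr)\,h(x/n)\,dx .
\]
By (H1), $|n^{-\alpha}Z(x/n)|\ll x^{-\alpha}$. The integrand is therefore bounded by a multiple of the integrable function $\min(x^{-\alpha},x^{-2\alpha})$. For fixed $x$ we have $h(x/n)\to h(0+)>0$, while (H1) and~\eqref{eq-scale} give
\[
n^{-\alpha}Z(x/n)=\Phi_n(x)+o(1)=\Phi_{n/c^{j_r}}(x)+o(1)\to\Phi_\lambda(x).
\]
So the integral tends to $h(0+)\int_0^\infty\psi(t\Phi_\lambda(x))\,dx$. If $k\sim n/\bar\tau$, it follows that $\varphi_1(tn^{-\alpha})^k\to\E e^{itW_\lambda}$. The error in Lemma~\ref{lem-iid} is $O(n^{1-2\alpha})$, which tends to zero. Hence $n^{-\alpha}Z_k$ converges in law to $W_\lambda$ under $\P$.

The $k$th visit to $Y$ occurs at time $Z_k+k\bar\tau-1$. Given $y\in\R$, take $k=\lceil(n-yn^\alpha)/\bar\tau\rceil$. For large $n$,
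\[
\{S_n(1-\bar\tau1_Y)\le yn^\alpha\}=\{S_n1_Y\ge k\}=\{Z_k\le n-k\bar\tau\}.
\]
Since $k\sim n/\bar\tau$ and $n-k\bar\tau=yn^\alpha+O(1)$, the $\P$-measure of this set tends to the distribution function of $W_\lambda$ at each of its continuity points $y$.\qed

\subsection{Proof of Proposition~\ref{prop-mart}}

Let $U$ be as in~\eqref{eq-kac}, so that $\int Uh=0$. By (H1), $|U(x)|\ll x^{\gamma-\alpha}$, and hence $U\in L^p(\P)$.

We first show that $\|R^n(Uh)\|_\infty$ decays exponentially. Let $\nu$ be the H\"older exponent. Choose a function $u_k$, constant on each of $2k$ equal subintervals of $(0,1)$, with $\|u-u_k\|_\infty\ll k^{-\nu}$ and $\|u_k\|\ll k$. Let $U_k$ be its induced function. Since $f^j$ is monotone on $Q$ for $j<\tau(Q)$,
\[
\|1_QU_k\|\ll k\tau(Q),\qquad|U-U_k|\ll k^{-\nu}\tau,\qquad\Bigl|\int U_kh\Bigr|\ll k^{-\nu}.
\]
For $n\ge1$, (H3) and (H2) give $\|R^n(U_kh)\|\ll k^{-\nu}+\theta^nk$ and $\|R^n(\tau h)\|\ll1$. By positivity of $R$ we get $\|R^n(Uh)\|_\infty\ll k^{-\nu}+\theta^nk$. The choice $k=\lceil\theta^{-n/2}\rceil$ proves the decay.

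The functions $R^n(Uh)$ vanish off $X$, because $GX\subset X$. On $X$ define
\[
\chi=h^{-1}\sum_{n\ge1}R^n(Uh),\qquad m=U+\chi-\chi\circ G.
\]
Then $\chi$ is bounded, $m\in L^p(\P)$, and $R(mh)=R(Uh)+R(\chi h)-\chi h=0$. On $\Delta$ put
\[
\hat\chi(x,j)=\chi(x)+S_ju(x),\qquad\hat m(x,j)=m(x)1_{\{j=\tau(x)-1\}}.
\]
Checking the top level and the lower levels separately gives $u\circ\pi=\hat m+\hat\chi\circ T-\hat\chi$. Therefore
\begin{equation}\label{eq-decomp}
(S_nu)\circ\pi=\sum_{j<n}\hat m\circ T^j+\hat\chi\circ T^n-\hat\chi .
\end{equation}
The last two terms are tight, since $T$ preserves $\mu_\Delta$. Moreover $\hat m\in L^p(\mu_\Delta)$, and for bounded $\phi$,
\[
\bar\tau\int\hat m\cdot\phi\circ T\,d\mu_\Delta=\int R(mh)(x)\,\phi(x,0)\,dx=0 .
\]
So $(\hat m\circ T^j)_{j\ge0}$ is a stationary ergodic sequence of reverse martingale differences. For any such sequence, $\|\sum_{j<n}\hat m\circ T^j\|_p^p\le2n\|\hat m\|_p^p$ when $1\le p\le2$ \cite{vBE}. When $\hat m\in L^2$, the sum divided by $\sqrt n$ converges in law to $\mathcal N(0,\|\hat m\|_2^2)$ \cite{Bi,Gor}. Both assertions now follow from~\eqref{eq-decomp}.\qed

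\section{Asymptotics of the escape time and verification of (H1)}\label{sec-time}

Write $w(x)=M(x)x^{1+\alpha}$. Let $x_j=f^jx_0$, and suppose that $x_0,\dots,x_{k-1}\in(0,\frac12]$. The interval $[x_j,x_{j+1}]$ has length $w(x_j)\approx x_j^{1+\alpha}$, and $y\approx x_j$ on it. So for each $\gamma\ge0$,
\begin{equation}\label{eq-sum}
\sum_{j<k}x_j^\gamma\approx\int_{x_0}^{x_k}y^{\gamma-\alpha-1}\,dy .
\end{equation}
The constants depend only on $\alpha$, $\gamma$ and positive upper and lower bounds for $M$. The case $\gamma=0$ shows that $\tau$ is finite. Taking $k=\tau(x_0)-1$ gives the first part of (H1). The second part follows from the next lemma, since $\Phi(x)\approx x^{-\alpha}$.

\begin{lemma}
For $x\in(0,1]$ we have $\tau(x)=\Phi(x)+O(1+|\log x|)$.
\end{lemma}

\begin{proof}
Take $x_0=x$ and $k=\tau(x)-1$. For $j<k$, the difference $\Phi(x_j)-\Phi(x_{j+1})$ is the average of $w(x_j)/w(y)$ over $y\in[x_j,x_{j+1}]$. This average is always $O(1)$. If the interval contains no jump of $M$, the average is $1+O(x_j^\alpha)$, because $|w'(y)/w(y)|\ll1/y$. Only $O(1+|\log x|)$ of the intervals contain a jump, and $\sum_{j<k}x_j^\alpha\ll|\log x|$ by~\eqref{eq-sum}. Summing over $j$ proves the lemma, since $\Phi$ is bounded on $Y$.
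\end{proof}

\section{Proof of Theorem~\ref{thm-dyn} and verification of (H2)--(H3)}\label{sec-dyn}

\subsection{Counting the branches for \texorpdfstring{$f_{M_1}$}{the discontinuous map}}

In this subsection $M=M_1$, and implied constants depend only on $\alpha$. Since $M(\frac12)=2^\alpha$ and $\sup M=2\inf M$, we have $\frac12\le M\le4$. Thus \eqref{eq-sum} and the bound $\tau(x)\ll x^{-\alpha}$ are uniform in $c_1$.

The jumps $s_\ell=c^{-\ell}$ cut $(0,\frac12)$ into $I_0=(s_1,\frac12)$ and $I_\ell=(s_{\ell+1},s_\ell)$ for $\ell\ge1$. On each of these intervals $w$ is a constant multiple of $x^\rho$, where $\rho=1+\alpha\mp c_1^{-1}\log2$. Put
\[
\eps=(1-\alpha)/2,\qquad q=2\alpha+\eps<1+\alpha,
\]
and take $c_1$ so large that $\rho\ge q$ and $s_1\le\frac15$. Then $f$ maps $[0,1]$ into itself and $f'\ge1$, so $g\le\frac12$.

\begin{lemma}\label{lem-count}
If $c_1$ is sufficiently large, then $\sum_{Q\subset(0,s_1)}\tau(Q)\sup_Qg\le\frac14$.
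\end{lemma}

\begin{proof}
We first bound $\tau g$ pointwise. Put $x_j=f^jx$ and $t_j=M(x_j)x_j^\alpha$ for $j<\tau(x)-1$. Then $x_{j+1}/x_j=1+t_j$, and since $q<2$,
\[
\log f'(x_j)\ge\log(1+qt_j)\ge qt_j-2t_j^2\ge q\log(x_{j+1}/x_j)-2t_j^2 .
\]
By~\eqref{eq-sum} with $\gamma=2\alpha$, we have $\sum t_j^2\ll1$. Summing over $j$ gives $g(x)\ll x^q$, and so
\begin{equation}\label{eq-point}
\tau(x)g(x)\ll x^{\alpha+\eps}.
\end{equation}

Fix $\ell\ge1$. Orbits increase until they enter $Y$. A branch $Q\subset I_\ell$ is therefore determined by the numbers $n_\ell,\dots,n_0$ of iterates spent in $I_\ell,\dots,I_0$ before entry.

We claim that for each $i<\ell$ there are at most three possible values of $n_i$. Let $s$ be the left endpoint of $I_i$, and let $\tilde f(x)=x+\text{const}\cdot x^\rho$ extend $f|_{I_i}$ to $[s,\infty)$. As $w\le2w(s+)$ on $(0,s)$, the first point $y$ of the orbit to the right of $s$ satisfies
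\[
s<y\le s+2w(s+)\le\tilde f^2(s).
\]
Now $n_i$ is the number of $k\ge0$ with $\tilde f^k(y)<\sup I_i$. Let $N$ be the corresponding number for $s$. Since $\tilde f$ is increasing, $N-2\le n_i\le N$, which proves the claim.

So at most $3^\ell$ branches in $I_\ell$ share a given value of $n_\ell$. Let $z_0=s_\ell$, and let $z_1>z_2>\cdots$ be its finitely many successive preimages in $I_\ell$. If a branch has $n_\ell=k+1$, then $z_k$ exists and the branch lies to its left. By \eqref{eq-point} and~\eqref{eq-sum},
\[
\sum_{Q\subset I_\ell}\tau(Q)\sup_Qg\ll3^\ell\sum_kz_k^{\alpha+\eps}
\ll3^\ell\Bigl(s_\ell^{\alpha+\eps}+\int_0^{s_\ell}y^{\eps-1}\,dy\Bigr)\ll(3e^{-\eps c_1})^\ell .
\]
The sum of these bounds over $\ell\ge1$ tends to zero as $c_1\to\infty$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm-dyn}}

i) For both maps, $f'$ is bounded away from zero and $|f''(x)|\ll x^{\alpha-1}$ away from the cuts. The intervals $f^jQ$ with $j<\tau(Q)$ are disjoint, because $\tau$ takes different values on them. As in Denjoy's distortion argument,
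\[
\var_Q\log g\le\sum_{j<\tau(Q)}\int_{f^jQ}\frac{|f''|}{f'}\ll\int_0^1x^{\alpha-1}\,dx<\infty .
\]

ii) For $M_1$ this follows from Lemma~\ref{lem-count}, since $(s_1,1)$ contains finitely many branches. For $M_2$ the image of every branch contains $X$, so i) gives $\sup_Qg\ll|Q|$. The sum is then at most a multiple of $\int\tau<\infty$.

iii) For $M_1$ we have $g\le\frac12$. For $M_2$, some iterate of $G$ is uniformly expanding, and $g$ is bounded by ii).

iv) Put $s=s_1$ for $M_1$ and $s=0$ for $M_2$. The branches in $(s,1)$ are separated by the point $y_0=\frac12$ and its successive preimages $y_1>y_2>\cdots$ in $(s,\frac12)$.

Suppose that $J$ contains no $y_k$. Then it meets at most one branch in $(s,1)$. For $M_2$, the interval $J$ lies in that branch, and we replace it by $GJ$. For $M_1$, Lemma~\ref{lem-count} gives
\[
\sum_{Q\cap J\ne\emptyset}\sup_Qg\le\frac12+\frac14,\qquad\text{while}\qquad|J|\le\sum_{Q\cap J\ne\emptyset}|G(J\cap Q)|\sup_Qg .
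\]
So some interval $G(J\cap Q)$ has length at least $\frac43|J|$, and we replace $J$ by it. (This is the one-step expansion argument familiar from billiards~\cite{ChM}.) If the replacements went on for ever, the lengths would tend to infinity, using iii) in the case of $M_2$. We may therefore assume that $J$ contains some $y_k$.

For $M_1$, a small left neighbourhood of $y_k$ is mapped by $G$ onto a left neighbourhood of $1$. This contains an interval $(1-2^{-j},1)$, which is a branch of $G^j$ with image $(0,1)$. For $M_2$, a small right neighbourhood of $y_k$ is mapped onto a right neighbourhood of $0$. This contains a whole branch of $G$, whose image contains $X$.\qed

\subsection{Verification of (H2) and (H3)}

Let $Q$ run over the branches of $G^n$. Theorem~\ref{thm-dyn} i) gives $\var_Q\log g_n\le nD$, and hence $\|1_Qg_n\|\le(nD+2)\sup_Qg_n$. Variation is unchanged by a monotone change of variable, so
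\begin{equation}\label{eq-branch}
\|R^nu\|\le\sum_Q\|1_Qg_nu\|\le(nD+2)\sum_Q\|1_Qu\|\sup_Qg_n .
\end{equation}
Apply this with $n=1$ and with $\phi u$ in place of $u$. By Theorem~\ref{thm-dyn} ii) we obtain (H3). In particular $R$ is bounded on $BV$.

Next we derive a Lasota--Yorke inequality, as in~\cite{Ry}. Inserting $\|1_Qu\|\le3\var_Qu+2\inf_Q|u|$ into~\eqref{eq-branch} gives
\[
\|R^nu\|\le3(nD+2)\|g_n\|_\infty\|u\|+2(nD+2)\sum_Q\sup_Qg_n\,\inf_Q|u| .
\]
By Theorem~\ref{thm-dyn} iii), we can fix $n$ so that the first term is at most $\frac14\|u\|$. The series $\sum_Q\sup_Qg_n$ converges, being at most the $n$th power of the corresponding series for $G$. So, after removing a finite set of branches independent of $u$, the second term is also at most $\frac14\|u\|$. On the removed branches we use $\inf_Q|u|\le\|u\|_1/|Q|$. Thus
\begin{equation}\label{eq-LY}
\|R^nu\|\le\tfrac12\|u\|+C\|u\|_1 .
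\end{equation}

The unit ball of $BV$ is compact in $L^1$, so the theorem of Ionescu Tulcea and Marinescu~\cite{ITM} (see also~\cite{He}) applies in the following form. If a bounded operator $R$ on $BV$ does not increase the $L^1$ norm and satisfies~\eqref{eq-LY} for some $n$, then
\[
R^k=\sum_\zeta\zeta^k\Pi_\zeta+O(\theta^k)
\]
in operator norm, for some $\theta\in(0,1)$. Here $\zeta$ runs over the finitely many eigenvalues of modulus one, and $\Pi_\zeta$ is a projection onto the eigenspace. Our $R$ preserves integrals, so there is at least one such eigenvalue.

Suppose that $Ru=\zeta u$, with $|\zeta|=1$ and $0\ne u\in BV$. Then $|u|\le R|u|$, and the two sides have the same integral, so $|u|=R|u|$. The function $|u|$ is at least some $\delta>0$ on an interval $J$. With $n$ and $Q$ as in Theorem~\ref{thm-dyn} iv),
\begin{equation}\label{eq-lower}
|u|=R^n|u|\ge\delta\inf_Qg_n>0\quad\text{on }X .
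\end{equation}
Equality in the triangle inequality $|Ru|\le R|u|$ also forces
\[
u(x)\,|u(Gx)|=\zeta\,u(Gx)\,|u(x)|\quad\text{for almost every }x.
\]
Let $x$ increase to a fixed point $z$ of $G$. For $M_1$ take $z=1$, and for $M_2$ take a fixed point in a branch whose closure lies in $X$. Then $Gx$ also increases to $z$, and $u(z-)\ne0$ by~\eqref{eq-lower}. Hence $\zeta=1$.

By~\eqref{eq-lower}, the functional $u\mapsto u(0+)$ is injective on the eigenspace. The eigenspace is therefore spanned by the single density $h=|u|/\|u\|_1$, which is bounded away from zero on $X$. Since $R$ preserves integrals, $\Pi_1\phi=h\int\phi$. Finally, $R^k1_X\to|X|h$ and $GX\subset X$, so $h$ vanishes off $X$. This proves (H2).

\section{Proof of Theorem~\ref{thm-main} and the choice of sequences}\label{sec-final}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We have verified (H1)--(H3), so Subsection~\ref{sec-measure} gives the existence and uniqueness of $\mu$.

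The Gaussian case is Proposition~\ref{prop-mart} with $u=v$ and $p=2$. If $\alpha<1/2$, take $\gamma=0$. Otherwise $v(0)=0$, and we take $\gamma\in(\alpha-\frac12,\alpha)$ with $\gamma\le\nu$.

Now let $\alpha>1/2$ and write
\begin{equation}\label{eq-split}
v=v(0)(1-\bar\tau1_Y)+u .
\end{equation}
Then $\int u\,d\mu=0$, because $\mu(Y)=1/\bar\tau$. Also $|u(x)|\ll x^\gamma$ with $\gamma=\min(\nu,\alpha/2)$. Choose $p$ with $\max(\frac12,\alpha-\gamma)<1/p<\alpha$. Proposition~\ref{prop-mart} shows that $n^{-\alpha}S_nu\to0$ in probability, so Proposition~\ref{prop-visits} gives~\eqref{eq-main}.

For i), divide each term of the sequence by the power of $c$ that brings it into $[1,c)$, and pass to a convergent subsequence. For ii), note that $k_n/c^n\to1$. The required properties of the limits were checked in Section~\ref{sec-laws}.
\end{proof}

\begin{proof}[Proof of the claim in Remark~\ref{rmk-ratio}]
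Let $\alpha>1/2$, $v(0)\ne0$ and $l_n=\lfloor c^{\alpha n}\rfloor$. Choose a subsequence with $l_{n_r}/c^{j_r}\to\lambda\in[1,c]$. Then $l_{n_r+1}/c^{j_r}\to c^\alpha\lambda$. Suppose that $l_n^{-\alpha}(S_{l_n}v-B_n)$ converged in law for some constants $B_n$. By~\eqref{eq-main}, the laws of $v(0)W_\lambda$ and $v(0)W_{c^\alpha\lambda}$ would both be translates of the limit. Since $c^\alpha\notin c^{\Z}$, Section~\ref{sec-laws} shows that $M$ would be constant.
\end{proof}

\begin{rmk}
The argument also settles the case $\alpha=1/2$, $v(0)\ne0$, raised in \cite[Remark 1.3]{CHT}, and no subsequence is needed. Here the measure $\Phi(x)^2\,dx$ is invariant under $x\mapsto cx$. With $\Lambda=(\log c)^{-1}\int_1^c\Phi(x)^2\,dx$, it follows that $\int_\delta^1Z^2h\sim h(0+)\Lambda\log(1/\delta)$ as $\delta\to0$. Both $\int_0^{t^2}|tZ|$ and $\int_{t^2}^1|tZ|^3$ are $O(t^2)$. Splitting $\int\psi(tZ)h$ at $x=t^2$ therefore gives
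\[
1-\varphi_1(t)\sim h(0+)\Lambda\,t^2\log(1/|t|).
\]
Replace $n^\alpha$ by $\sqrt{n\log n}$ in the rest of the proof of Proposition~\ref{prop-visits}. The error in Lemma~\ref{lem-iid} becomes $O(1/\log n)$. The term $u$ in~\eqref{eq-split} is negligible by Proposition~\ref{prop-mart} with $p=2$. Hence $S_nv/\sqrt{n\log n}\to^d\mathcal N(0,K\Lambda v(0)^2)$, again with $K=h(0+)/\bar\tau$.
\end{rmk}

\end{document}
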